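\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\text{\textsc{opt}}}
\newcommand{\E}{\mathbb E}
\newcommand{\len}{\operatorname{len}}
\newcommand{\net}{\operatorname{net}}
\newcommand{\xp}{\operatorname{xp}}
\newcommand{\ex}{\operatorname{ex}}

\title{Sublogarithmic Algorithms for Bipartite Matching with Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized $\widetilde O(\log^{2/3} n)$-competitive algorithm for min-cost bipartite perfect matching with delays on arbitrary, unknown metric spaces. Here $n$ is the unknown number of requests, and $\widetilde O$ hides powers of $\log\log n$. This improves on the $O(\log n)$ ratio of Kuo (2026). It also shows that the bipartite problem is polynomially easier than the non-bipartite one, whose ratio is $\Omega(\log n/\log\log n)$. On doubling metrics we obtain $\widetilde O(\sqrt{\log n})$, which matches the lower bound of Ashlagi et al.\ (APPROX 2017) up to powers of $\log\log n$. Both algorithms solve a min-cost flow problem at each time scale, with costs perturbed by random Lipschitz prices. The prices of one scale make the optimal flow stable at that scale, while the prices of $s$ scales together distort costs by only about $\sqrt s$.
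\end{abstract}

\section{Introduction}

This paper concerns \emph{min-cost bipartite perfect matching with delays} (MBPMD)~\cite{ACK,Ash}. Positive and negative requests appear over time at points of a metric space. An online algorithm must pair each request with one of the opposite sign, and it cannot revise a pair. It pays the distance within each pair plus the time that every request spends waiting.

The problem models two-sided markets such as ride hailing, where a platform can dispatch a distant driver now or hope that a closer one appears. Its non-bipartite counterpart, MPMD~\cite{EKW}, allows any two requests to be paired.

\paragraph{Main contributions}
We assume that the algorithm knows neither the metric space nor the number $n$ of requests, and that the adversary is oblivious. The competitive ratio of MPMD is essentially known. Ahmadian et al.~\cite{Ahm} and Kuo~\cite{Kuo26} achieve $O(\log n)$, and Ashlagi et al.~\cite{Ash} prove a randomized lower bound of $\Omega(\log n/\log\log n)$.

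Ahmadian et al.\ asked for a logarithmic ratio for MBPMD, and Kuo~\cite{Kuo26} proved one. Here, however, the randomized lower bound of~\cite{Ash} is only $\Omega(\sqrt{\log n/\log\log n})$. This leaves a quadratic gap, even on the line, and it leaves open whether the two problems are equally hard. We show that they are not.

\begin{theorem}[Main result]\label{thm:main}
MBPMD admits a randomized $O((\log n)^{2/3}(\log\log n)^4)$-competitive algorithm on arbitrary metric spaces. The algorithm is given neither the metric space nor $n$.
\end{theorem}

\paragraph{Doubling metrics}
The lower bound of~\cite{Ash} holds on the line. We show that its exponent is correct on the line, and more generally in bounded doubling dimension.

\begin{theorem}[Doubling metrics]\label{thm:doubling}
For every $\kappa\ge1$, MBPMD admits a randomized algorithm with ratio $O(\kappa^{3/2}\sqrt{\log n}\,(\log\log n)^3)$ on metric spaces of doubling dimension at most $\kappa$. The algorithm is given only $\kappa$.
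\end{theorem}

Thus the optimal randomized ratio is $(\log n)^{1/2+o(1)}$ in every fixed finite-dimensional normed space. For arbitrary metrics we do not determine the exponent, which lies between $1/2$ and $2/3$.

\subsection{Key technical ideas}

\paragraph{A thought experiment}
Take geometrically increasing scales $\ell_0,\ell_1,\dots$. After waiting for about $\ell_j$ time, adopt a cheapest partial matching in which each unmatched request pays a penalty $\ell_j$. Revising a matching can be simulated, at the cost of transporting the old unmatched requests to the new ones. Each revision costs $O(\OPT)$ and logarithmically many scales matter, which suggests a logarithmic ratio.

This estimate can be attained because of near-ties. The two matchings on a long alternating path may cost almost the same, so the optimum can switch between them at every scale while its value barely grows. We would like every switch to be paid for by growth of the optimal value.

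\paragraph{Our approach}
In a bipartite instance, alternating paths have a direction. If we put a price on every point, the cost of switching a path therefore changes by the difference of the prices at its ends. We use one random Lipschitz price function per scale, and the problem at scale $j$ includes the prices of all coarser scales. The paths on which two consecutive optima differ can be switched independently, so a fresh price function can be exploited on all of them at once. This gives a telescoping bound on the total revision cost (Theorem~\ref{thm:stable}). Since the prices are independent, $s$ of them change the cost of a typical edge by only about $\sqrt s$ times its length.

General metrics present two obstacles. First, the optimizer can search among many edges for atypical prices. We confine it to a light capacitated network, which we rebuild every $s$ scales. Second, Lipschitz prices separate points poorly in high dimension. We stabilize edges of large capacity by a quadratic cost instead. Edges of small capacity are deleted when their surroundings become dense, and we show that each unit of the optimum pays for this only once. The networks cost about $(\log n)/\sqrt s$ in total and the missing edges cost about $s$. These balance at $s=\log^{2/3}n$.

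\subsection{Related work}

\paragraph{Matching with delays}
Emek et al.~\cite{EKW} introduced MPMD. On a known $N$-point metric, tree embeddings give ratio $O(\log N)$ for both problems~\cite{ACK,Ash}. On unknown metrics, earlier ratios for MBPMD were $O(n)$~\cite{BKLS} and $O(n^{0.59})$~\cite{AJ}, and $O(\sqrt n\log^2n)$ on the line~\cite{Kuo24}. Dufay and Wattenhofer~\cite{DW} gave the first polylogarithmic ratio for MPMD in this setting. These algorithms for unknown metrics, like those of~\cite{Ahm,Kuo26}, are deterministic. For nonlinear delays see~\cite{Ahm,AGLSU}.

\paragraph{Tools}
Stabilizing an optimizer by a random linear perturbation is the idea behind follow-the-perturbed-leader~\cite{KV}. Our price function at a single scale is Rao's signed distance to a cluster boundary~\cite{Rao}, applied to Bartal's ball carving~\cite{Bar}; online versions appear in~\cite{IMSZ,BFT}. Our networks use exponential shifts~\cite{MPX,EN}, the telescoping of ball volumes from~\cite{FRT}, and net-based spanners~\cite{GGN}.

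\subsection{Organization}
Section~\ref{sec:background} reduces MBPMD to computing a slowly changing sequence of unmatched sets. Section~\ref{sec:alg} gives the algorithm and Section~\ref{sec:analysis} its analysis. Appendix~\ref{app:reduction} proves the reductions, and Appendix~\ref{app:doubling} proves Theorem~\ref{thm:doubling}.

\section{Background}\label{sec:background}

Let $(X,d_0)$ be a metric space. Each request $u\in V$ has a location $x_u$, an arrival time $a_u$ and a sign $\sigma_u\in\{\pm1\}$, and the signs sum to zero. Matching opposite requests $u,v$ at time $t\ge\max\{a_u,a_v\}$ costs $d_0(x_u,x_v)+(t-a_u)+(t-a_v)$. An offline solution matches each pair at its later arrival. Hence $\OPT=\bar d(M^*)$, where $M^*$ is a cheapest bipartite perfect matching in the time-expanded pseudometric
\[\bar d(u,v):=d_0(x_u,x_v)+|a_u-a_v|.\]

\paragraph{A relaxation.}
In the \emph{relaxed problem}, the state is a finitely supported function $p:X\to\mathbb Z$, initially zero. The arrival of $u$ adds $\sigma_u$ to $p(x_u)$. A \emph{move} from $x$ to $x'$ lowers $p(x)$ by one, raises $p(x')$ by one, and costs $d_0(x,x')$. Delay accrues at rate $|p|$; for vectors, $|\cdot|$ always denotes the $\ell_1$ norm. Moves can be undone. Solutions of several inputs add up to a solution of their sum, at no more than their total cost.

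\begin{lemma}\label{lem:relax}
Let $R(n)=C(\log n)^a(\log\log n)^b$ with fixed $a\ge1/2$ and $b\ge0$. Suppose that for every sufficiently large $n$, some relaxed algorithm has expected cost at most $R(n)$ whenever $|V|\le n$ and $\OPT\le1$. Then MBPMD has an $O(R(n))$-competitive algorithm that does not know $n$. The same holds within the metrics of doubling dimension at most $\kappa$.
\end{lemma}

From now on, $n\ge|V|$ is known and exceeds a large absolute constant, and $\OPT\le1$. No edge of $M^*$ spans a gap of more than $1$ between consecutive arrivals. We split the input at such gaps and serve the groups separately. So we may assume that all arrivals lie in $[0,n)$.

\paragraph{Scales and blocks.}
Put
\[L:=\ln n,\qquad \rho:=\lceil L^2\rceil,\qquad \ell_j:=\rho^j/n^2\quad(j\in\mathbb Z),\]
and let $r=O(L/\log\rho)$ be least with $\ell_r\ge n$. For $0\le j<r$, cut $[0,n)$ into \emph{level-$j$ blocks} by a grid of mesh $\ell_{j+1}$. The grids share one uniform shift from $[0,\ell_r)$, so they are nested. Each level $j\ge r$ has the single block $[0,n)$. Define the pseudometric
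\[d(u,v):=\bar d(u,v)+\sum_{j\ge0}\ell_j\cdot\mathbf 1[a_u,a_v\text{ lie in different level-$j$ blocks}].\]
Then $\E d\le(1+r/\rho)\bar d\le2\bar d$, and requests with $d(u,v)<\ell_j$ share a level-$j$ block. Unless stated otherwise, lengths and closed balls $B(u,t)\subseteq V$ refer to $d$. Our benchmark is
\[\Gamma:=d(M^*)+|V|/n.\]
The sum of $\E\Gamma$ over all groups is at most $3$. Every edge of $M^*$ has length at most $1+2\ell_{r-1}<\ell_r$, so $\Gamma=O(n^2)$. An object is \emph{$j$-local} if its restriction to each level-$j$ block can be computed when that block ends.

\paragraph{Cascades.}
A \emph{charge} is a vector in $\mathbb Z^V$; the signs form a charge $\sigma$. A \emph{flow} $g$ assigns integers to oriented edges between requests, a negative value meaning the opposite direction. Its net outflow is the charge $\partial g$, and its length is $\len(g):=\sum_ed(e)|g_e|$. We view matchings as flows from positive to negative requests. Let $\|z\|_j$ be the least length of a flow with $\partial g=z$ that uses only edges shorter than $\ell_j$.

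\begin{definition}
A \emph{cascade} is a random sequence of charges $z_0=\sigma,z_1,\dots,z_r=0$ in which $z_j$ is $(j+3)$-local. Its \emph{movement} is $\sum_{j<r}\E\|z_j-z_{j+1}\|_{j+3}$, and its \emph{mass} is $\max_j\ell_{j-3}\E|z_j|$.
\end{definition}

The charge $z_j$ plays the role of the requests left unmatched at scale $j$. The definition tolerates powers of $\rho$ both in their number and in the time needed to find them. This slack turns out to be cheap.

\begin{proposition}\label{prop:cascade}
A cascade yields a relaxed algorithm whose expected cost is $O(\log\rho)$ times the sum of its movement and its mass.
\end{proposition}

\section{Algorithm for MBPMD}\label{sec:alg}

The algorithm has two parts. The first turns a capacitated network into a sequence of flows. The second supplies a network for each window of consecutive scales.

\subsection{Flows with random prices}\label{sec:flows}

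Fix integer \emph{stages} $0\le j_0\le j\le j_1$ and parameters $A\ge2$, $2\le Q\le n$ and $j_1-j_0+2\le s\le\rho$.

\begin{definition}
A \emph{network} consists of a charge $\zeta$, a multiset $E$ of oriented edges with positive integer capacities $m_e$, and sets of \emph{live} edges $E\supseteq E_{j_0}\supseteq\dots\supseteq E_{j_1}$. For every stage $j$ it also has a list $C_j$ of distinct requests, called \emph{centers}, and a set of \emph{$j$-covered} edges. An edge is \emph{thin} if $m_e<A$, and \emph{thick} otherwise. We require:
\begin{itemize}
\item[(N1)] Each end of a $j$-covered edge is within $2\ell_{j-2}$ of a center in $C_j$. If the edge is also in $E_j$, then each end has at most $Q$ such centers within distance $6\ell_{j+1}$.
\item[(N2)] For every set of diameter at most $\ell_{j-2}/2$, the thin edges that have their tail in the set and are not $j$-covered have total length at most $\ell_{j-3}$.
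\end{itemize}
\end{definition}

In addition to $E$, every pair of requests is joined by an uncapacitated \emph{express} edge. A flow is \emph{feasible at $j$} if $|g_e|\le m_e$ on $E_j$ and $g_e=0$ on $E\setminus E_j$. We write $\net(g)$ and $\xp(g)$ for its lengths on $E$ and on express edges, and $z(g):=\zeta-\partial g$ for the charge it leaves.

\paragraph{Random prices}
Independently for each stage $j$, we draw $\xi_j:V\to\mathbb R$ as follows. Choose $\Delta$ uniformly among the powers of two in $[\ell_{j-1}/8,2\ell_{j+1}]$. Give each $c\in C_j$ an independent uniform sign $\varepsilon_c$ and a radius $R_c=\Delta+\Delta\min\{1,Z_c/\ln(4Q)\}$, where the $Z_c$ are independent exponentials of mean $1$. If $c$ is the first center with $d(u,c)\le R_c$, then $u$ belongs to the \emph{cluster} of $c$ and
\[\xi_j(u):=\varepsilon_c\min\Big\{R_c-d(u,c),\ \min_{c'\text{ before }c}\big(d(u,c')-R_{c'}\big)\Big\}.\]
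If there is no such center, $\xi_j(u):=0$.

Edge prices $\eta_j$ are defined for $j=j_1$ down to $j_0$. An edge $e$ is \emph{stopped} at $j$ if $|\sum_{i>j}\eta_i(e)|>(A-1)d(e)$. It is \emph{silent} at $j$ if it is express, stopped at $j$, or not $j$-covered. For $e=(u,v)$, put $\eta_j(e):=0$ if $e$ is silent at $j$, and $\eta_j(e):=\xi_j(u)-\xi_j(v)$ otherwise.

\paragraph{Perturbed flows}
Let $g_j$ minimize, over the flows feasible at $j$,
\begin{equation}\label{eq:H}
H_j(g):=A\sum_{e\in E}d(e)\Big(2|g_e|+\frac{g_e^2}{m_e}\Big)+\sum_{i>j}\langle g,\eta_i\rangle+(j-j_0+2)\xp(g)+\ell_j|z(g)|.
\end{equation}
For the analysis we also allow $j=j_0-1$, with $E_{j_0-1}:=E_{j_0}$.

Each $\xi_i$ is $1$-Lipschitz (Lemma~\ref{lem:price}), so the stopping rule ensures $|\sum_{i>j}\eta_i(e)|\le A\,d(e)$. Hence
\begin{equation}\label{eq:lower}
H_j(g)\ge\len(g)+\ell_j|z(g)|.
\end{equation}
Also, lowering $|g_e|$ by one saves at least $d(e)$ and adds at most $2\ell_j$ in penalty. So $g_j$ uses only edges of length at most $2\ell_j$, and the minimization splits over level-$(j+1)$ blocks. We break ties by a fixed rule within each block.

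\subsection{The network of a window}\label{sec:window}

Set
\[s:=\lceil L^{2/3}\ln\rho\rceil,\qquad A:=\big\lceil\sqrt{8s\ln\rho}\,\big\rceil,\qquad Q:=\rho^9,\qquad q:=\lceil10\ln\rho\rceil.\]
Draw $k_1$ uniformly from $\{2,\dots,s+1\}$. For $w\ge1$ put $k_w:=k_1+(w-1)s$ and $\lambda_w:=\ell_{k_w}$. There is one \emph{window} for each $w$ with $k_w\le r$. Its stages are $k_w+4\le j\le k_{w+1}-2$.

\paragraph{Baseline matchings}
We define the following by induction on $w\ge1$.
\begin{itemize}
\item Give a pair $u,v$ weight $2d(u,v)$ if some $i$-dense ball with $i<w$ contains both, and weight $d(u,v)$ otherwise. Let $d_w$ be the shortest-path pseudometric. Thus $d\le d_w\le d_{w+1}\le2d$.
\item Let $M_w$ be a partial bipartite matching that minimizes its $d_w$-length plus $\lambda_w$ per unmatched request. Let $K_w\le2\Gamma$ be this minimum, and let $\zeta_w:=\sigma-\partial M_w$. We put $K_0:=0$.
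\item Let the measure $\nu_w$ place weight $d_w(e)$ on the positive end of each $e\in M_w$, and let $\mu_w:=\nu_w+\frac1r\sum_{i<w}\nu_i$.
\item A ball $B(u,\ell_j)$ with $0\le j\le k_{w+1}$ is \emph{$w$-dense} if its $\mu_w$-measure is at least $\rho^2\ell_j$.
\end{itemize}
Now fix a window $w$ and write $k=k_w$, $\lambda=\lambda_w$, $\mu=\mu_w$. Its network has charge $\zeta_w$.

\paragraph{Leaders and hubs}
Scan the requests $u$ in decreasing order of $\mu(B(u,20\lambda))$, breaking ties by arrival. If an earlier \emph{leader} lies within $40\lambda$ of $u$, let $\pi(u)$ be the first one. Otherwise $u$ becomes a leader and $\pi(u):=u$. Each leader $b$ has capacity
\[m_b:=\big\lfloor 2\big(\mu(\pi^{-1}(b))+\mu(B(b,20\lambda))\big)/\lambda\big\rfloor .\]
Repeat the following $q$ times independently. Give every request $u$ an independent exponential $Z_u$ of mean $1$. The \emph{hub} of a leader $b$ is the request $u$ in its level-$(k+1)$ block that minimizes $Z_u\exp(d(b,u)/(200\lambda))$. If $m_b\ge1$ and $d(b,u)<\ell_{k+1}$, add the edge $(b,u)$ to $E$ with capacity $m_b$.

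\paragraph{Centers and deletions}
Process the thin edges one at a time, taking level-$(k+1)$ blocks in time order. For an edge $e$ with tail $b$ and each stage $j$, append $b$ to $C_j$ if both of the following hold:
\begin{itemize}
\item no center of $C_j$ lies within $\ell_{j-2}$ of $b$;
\item the thin edges processed so far, including $e$, with tail in $B(b,\ell_{j-2}/2)$ have total length at least $\ell_{j-3}$.
\end{itemize}
The edge $e$ is $j$-covered if, after this step, a center of $C_j$ lies within $\ell_{j-2}$ of $b$. Thick edges are never covered and are always live. A thin edge is \emph{deleted} from stage $j$ onward if more than $Q$ centers of $C_j$ lie within $7\ell_{j+1}$ of its tail.

Edges are shorter than $\ell_{k+1}\le\ell_{j-3}$, so (N1) holds. For (N2), take the last uncovered thin edge with tail in the given set; it failed the second condition above.

\paragraph{The output}
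In each window, compute the flows $g_j$ of Section~\ref{sec:flows}. Put $z_r:=0$, and for $0\le j<r$ put
\[z_j:=\begin{cases}\sigma&\text{if }j<k_1-1,\\ \zeta_w&\text{if }k_w-1\le j\le k_w+3,\\ \zeta_w-\partial g_j&\text{if $j$ is a stage of window $w$.}\end{cases}\]
Proposition~\ref{prop:cascade} and Lemma~\ref{lem:relax} turn this sequence into an online matching.

\section{Competitive ratio analysis}\label{sec:analysis}

We fix the shift of the grids, and hence $d$ and $\Gamma$. We average over it only at the end of the proof of Theorem~\ref{thm:main}.

\subsection{Structural properties}

\begin{proposition}\label{prop:local}
The sequence $z_0,\dots,z_r$ is a cascade.
\end{proposition}
\begin{proof}
Edges of $M_w$ have $d_w$-length at most $2\lambda_w$, and $i$-dense balls with $i<w$ have radius at most $\lambda_w$. By induction, with ties broken blockwise, $M_w$ and $\mu_w$ are $(k_w+1)$-local. So are the leaders, edges, capacities, centers and covered edges of window $w$. The set $E_j$ is $(j+2)$-local.

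The radii defining $\xi_i$ exceed $2\ell_{i-2}$. So when an edge is declared $i$-covered, both its ends already lie in clusters, and later centers do not affect their prices. Thus the prices of an edge at \emph{all} stages are known once it is processed. Hence $g_j$ is $(j+2)$-local.
\end{proof}

\begin{lemma}\label{lem:price}
The function $\xi_j$ is $1$-Lipschitz and has mean zero at every point. There is $1\le\beta=O(\log\rho\log Q)$ such that, if $u$ is an end of a $j$-covered edge of $E_j$ and $d(u,v)\le6\ell_{j+1}$, then
\[d(u,v)\le\ell_{j-1}+\beta\,\E|\xi_j(u)-\xi_j(v)|.\]
\end{lemma}
\begin{proof}
The signs give mean zero. Within a cluster, $\xi_j$ is clearly $1$-Lipschitz. If $u$ is in the cluster of $c$ and $v$ is in a later cluster or in none, then $|\xi_j(u)|+|\xi_j(v)|\le(R_c-d(u,c))+(d(v,c)-R_c)\le d(u,v)$.

For the last claim assume $d(u,v)\ge\ell_{j-1}$. With probability $\Omega(1/\log\rho)$ we have $4\Delta<d(u,v)\le8\Delta$. Condition on this, and put $t:=\Delta/(8\ln(4Q))$. Only centers within $3\Delta\le6\ell_{j+1}$ of $u$ can satisfy $R_c\ge d(u,c)-t$. By (N1) there are at most $Q$ of them, and at least one does satisfy it.

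With probability at least $3/4$, none of these centers has $Z_c>\ln(4Q)$. For untruncated radii, memorylessness shows that the first of them with $R_c\ge d(u,c)-t$ has $R_c\ge d(u,c)+t$ with probability at least $e^{-1/4}>3/4$. So $|\xi_j(u)|\ge t$ with probability at least $1/2$. Clusters have diameter at most $4\Delta$, so $v$ is not in the cluster of $u$. Averaging over the sign of that cluster gives $\E|\xi_j(u)-\xi_j(v)|\ge\E|\xi_j(u)|\ge t/2$.
\end{proof}

\subsection{From stability to a global competitive ratio}

The \emph{weight} of a network is $W:=\sum_{e\in E}m_ed(e)$. Let $W'$ be the part of this sum due to edges that are uncovered at some stage. The \emph{value} of the network is
\[\Phi:=\min\big\{3A\net(g)+s\xp(g)+\ell_{j_1}|z(g)|:\ g\text{ feasible at }j_1\big\}.\]
This is a linear min-cost flow problem with integer capacities and demands, so allowing fractional $g$ does not change $\Phi$. The following theorem is the core of both algorithms.

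\begin{theorem}[Stability]\label{thm:stable}
For every network, $\E[\len(g_j)+\ell_j|z(g_j)|]\le\Phi$ at every stage, and
\[\sum_{j=j_0}^{j_1-1}\E\|z(g_j)-z(g_{j+1})\|_{j+2}=O(\beta)\big(\Phi+sW'/A+sWe^{-A^2/(8s)}\big).\]
\end{theorem}

Let $W_w$ and $\Phi_w$ be the weight and value of the network of window $w$.

\begin{lemma}\label{lem:weight}
$\E\sum_wW_w=O(qL/s)\,\Gamma$.
\end{lemma}

\begin{lemma}\label{lem:value}
In expectation over the hubs, $\E\Phi_w\le3A\,\E W_w+O(s)(K_{w+1}-K_{w-1})+O(\Gamma)$.
\end{lemma}

We prove these statements in Sections~\ref{sec:stable} and~\ref{sec:charge}. First we deduce the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are $O(L/s)$ windows and $K_w\le2\Gamma$. The two lemmas therefore give
\[\E\sum_w(\Phi_w+AW_w+\Gamma)=O(AqL/s+s)\,\Gamma=O(L^{2/3}\log\rho)\,\Gamma.\]
The networks do not depend on the prices. Moreover $s/A\le A$, $se^{-A^2/(8s)}\le1$ and $\beta=O(\log^2\rho)$. By Theorem~\ref{thm:stable}, the steps between stages of the same window contribute $O(L^{2/3}\log^3\rho)\Gamma$ to the movement.

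There are $O(1)$ other steps per window. Every $\sigma-z_j$ is the net outflow of one of $0$, $M_w$, $M_w+g_j$ and $M^*$, using edges of length at most $2\ell_{j+1}$. Subtracting two consecutive such flows shows that the other steps contribute $O(\E\sum_w(\Phi_w+\Gamma))$.

The mass obeys the same bound. Indeed, $\ell_s|\sigma|\le|V|/n$ because $\rho^s\le n$; also $\lambda_w|\zeta_w|\le2\Gamma$ and $\ell_j\E|z(g_j)|\le\Phi_w$. Now average over the shift and apply Proposition~\ref{prop:cascade}. Summed over the groups, the expected relaxed cost is $O(L^{2/3}\log^4\rho)$. Lemma~\ref{lem:relax} completes the proof.
\end{proof}

\subsection{Stability of the perturbed flows}\label{sec:stable}

We prove Theorem~\ref{thm:stable}. In this subsection write $z_j:=z(g_j)$, and put
\[h_j:=\E H_j(g_j),\qquad D_j:=H_j(g_{j+1})-H_j(g_j).\]
A flow feasible at one stage is feasible at all earlier ones, so $D_j\ge0$.

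\paragraph{Telescoping}
By \eqref{eq:H}, every $g$ feasible at $j\ge j_0$ satisfies
\begin{equation}\label{eq:step}
H_j(g)\ge H_{j-1}(g)-\langle g,\eta_j\rangle+\xp(g).
\end{equation}
The functions $\xi_i$ with $i>j$ determine $g_j$, all later flows, and the edges silent at $j$. Given these functions, $\eta_j$ has mean zero. Hence
\begin{equation}\label{eq:tele}
h_j\ge\E H_{j-1}(g_j)+\E\xp(g_j)=h_{j-1}+\E D_{j-1}+\E\xp(g_j).
\end{equation}
The objective $H_{j_1}$ contains no prices, so $h_{j_1}\le\Phi$. Thus $0\le h_j\le\Phi$ for all $j$, and \eqref{eq:lower} gives the first claim. Also
\begin{equation}\label{eq:sums}
\sum_{j=j_0}^{j_1}\E[D_{j-1}+\xp(g_j)]\le\Phi.
\end{equation}

\paragraph{Segments}
Fix $j_0\le j<j_1$ and let $\delta:=g_{j+1}-g_j$. Decompose $\delta$ into unit flows on simple paths and cycles, each using every edge in the direction of $\delta$. The paths lead from the positive to the negative units of $\partial\delta=z_j-z_{j+1}$. If there are $N$ paths, the first claim gives
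\begin{equation}\label{eq:paths}
\E N\le2\Phi/\ell_j,\qquad \E\len(\delta)\le2\Phi.
\end{equation}
Cut each path into \emph{segments}. A segment ends at the first vertex at distance at least $\ell_{j+1}$ from its start, or at the end of the path. It therefore stays within $3\ell_{j+1}$ of its start. The \emph{span} of a segment is the distance between its ends. Let $S$ be the total span. Then $\|z_j-z_{j+1}\|_{j+2}\le S$, and there are at most $S/\ell_{j+1}$ cuts.

\paragraph{Exploiting a fresh price}
Let $f$ be the sum of any set of segments. We claim that
\begin{equation}\label{eq:exchange}
H_j(g_j+f)+H_j(g_{j+1}-f)\le H_j(g_j)+H_j(g_{j+1})+2S/\rho.
\end{equation}
On each edge, the two flows on the left lie between the two on the right and have the same sum. So they are feasible at $j$, and convexity handles the edge terms. The part of $\partial f$ due to ends of paths lies coordinatewise between $0$ and $z_j-z_{j+1}$, so convexity also handles its effect on the penalty. Each cut adds at most $\ell_j$ to each term on the left. This proves \eqref{eq:exchange}.

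Since $g_j$ is optimal, it follows that $H_j(g_j+f)\le H_j(g_{j+1})+2S/\rho$. Now let $f$ consist of the segments $P$ with $\langle P,\eta_j\rangle<0$. By \eqref{eq:step},
\[H_{j-1}(g_{j-1})\le H_{j-1}(g_j+f)\le H_j(g_{j+1})+2S/\rho+\langle g_j,\eta_j\rangle+\sum_P\min\{0,\langle P,\eta_j\rangle\}.\]
The segments do not depend on $\xi_j$, and $\E H_j(g_{j+1})\le h_{j+1}$ by \eqref{eq:tele}. Taking expectations gives
\begin{equation}\label{eq:gain}
\E\sum_P|\langle P,\eta_j\rangle|\le2(h_{j+1}-h_{j-1})+4\E S/\rho.
\end{equation}

Let $U(P)$ be the length of the edges of $P$ that are silent at $j$, and let $U:=\sum_PU(P)$. If all edges of $P$ are silent, its span is at most $U(P)$. Otherwise let $u$ be its first vertex on a non-silent edge, and $v$ its last vertex. The span is at most $U(P)+d(u,v)$. Also, $\langle P,\eta_j\rangle$ differs from $\xi_j(u)-\xi_j(v)$ by at most $U(P)$. By Lemma~\ref{lem:price}, in either case the span is at most
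\[\ell_{j-1}+2\beta U(P)+\beta\,\E_{\xi_j}|\langle P,\eta_j\rangle|.\]
Sum this over the at most $N+S/\ell_{j+1}$ segments, and use \eqref{eq:paths} and \eqref{eq:gain}. Since $Q\le n$, we have $\rho^{-2}+4\beta/\rho\le1/2$, so the multiples of $\E S$ can be absorbed. We obtain
\begin{equation}\label{eq:span}
\E S\le4\Phi/\rho+4\beta\,\E U+4\beta(h_{j+1}-h_{j-1}).
\end{equation}

\paragraph{Silent edges}
Four kinds of edges contribute to $U$.
\begin{enumerate}
\item Express edges contribute at most $\xp(g_j)+\xp(g_{j+1})$.

\item The prices of $e$, in decreasing order of stage, are martingale differences bounded by $d(e)$. By Azuma's inequality, $e$ is stopped with probability at most $2e^{-A^2/(8s)}$. Since $|\delta_e|\le2m_e$, stopped edges contribute at most $4We^{-A^2/(8s)}$ in expectation.

\item For uncovered thick edges, round $(g_j+g_{j+1})/2$ to an integer flow $g'$. By integrality of flows, we can do so with every edge value and every net outflow rounded to an adjacent integer. Let $g'':=g_j+g_{j+1}-g'$. Convexity, with the quadratic terms computed exactly, gives
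\[2H_j(g_j)\le H_j(g')+H_j(g'')\le H_j(g_j)+H_j(g_{j+1})-A\sum_{e\in E}d(e)\frac{\lfloor\delta_e^2/2\rfloor}{m_e}.\]
So the subtracted term is at most $D_j$. If $m_e\ge A$, then
\[|\delta_e|\le2m_e/A+2A\lfloor\delta_e^2/2\rfloor/m_e,\]
because $|\delta_e|>2m_e/A\ge2$ implies $\lfloor\delta_e^2/2\rfloor\ge\delta_e^2/4$. These edges therefore contribute at most $2W'/A+2D_j$.

\item For uncovered thin edges, split the vertices of a path of length $t$ into at most $1+2t/\ell_{j-2}$ sets of diameter at most $\ell_{j-2}/2$. By (N2), these edges contribute at most $N\ell_{j-3}+2\len(\delta)/\rho$. By \eqref{eq:paths}, this is $O(\Phi/\rho)$ in expectation.
\end{enumerate}
Insert these bounds into \eqref{eq:span}, sum over the at most $s\le\rho$ stages, and use \eqref{eq:sums}. This proves Theorem~\ref{thm:stable}.\qed

\subsection{Charging the networks to the optimum}\label{sec:charge}

By the triangle inequality, $M_w$ minimizes $\sum_ed_w(e)|g_e|+\lambda_w|\sigma-\partial g|$ over all flows. LP duality gives a \emph{potential} $y:V\to[-\lambda_w,\lambda_w]$ that is $1$-Lipschitz for $d_w$ and has $\langle y,\sigma\rangle=K_w$. By complementary slackness, $y(u)-y(v)=d_w(u,v)$ for $(u,v)\in M_w$, and $y(u)=\sigma_u\lambda_w$ for unmatched $u$.

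We orient alternating paths so that they cross edges of $M_w$ from negative to positive. Along such an edge, $y$ rises by exactly its $d_w$-length.

\subsubsection{The weight of the networks}

\begin{lemma}\label{lem:localcharge}
For every $w$ and every $F:V\to\mathbb R_{\ge0}$,
\[\sum_u\nu_w(u)\min_{B(u,15\lambda_w)}F\le4\sum_{(u,v)\in M^*}d(u,v)\big(F(u)+F(v)\big).\]
\end{lemma}
\begin{proof}
Write $\lambda=\lambda_w$ and measure lengths in $d_w$. The components of the multigraph $M_w\cup M^*$ are cycles, and paths along which $y$ goes from $\lambda$ to $-\lambda$. So each component has at least as much $M^*$-length as $M_w$-length. On a subpath this holds up to an additive $2\lambda$.

Leave components of $M_w$-length below $4\lambda$ whole. Cut the others into subpaths of $M_w$-length between $4\lambda$ and $10\lambda$; this is possible because edges of $M_w$ have length at most $2\lambda$. A resulting part of $M_w$-length $t>0$ has $M^*$-length at least $t/2$.

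Let $e$ be an $M_w$-edge of this part, with positive end $u_e$. Grow a subpath from $e$ within the part until its $M^*$-length reaches $t/2$. Each $M^*$-edge collected has an end within $3t/2\le15\lambda$ of $u_e$. Hence
\[\frac t2\min_{B(u_e,15\lambda)}F\le\sum d_w(u,v)\big(F(u)+F(v)\big),\]
where the sum is over the $M^*$-edges of the part. Multiply by $2d_w(e)/t$, sum over $e$ and over the parts, and use $d_w\le2d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
Fix a window, with $k=k_w$ and $\lambda=\lambda_w$. A leader $b$ picks hub $u$ with probability proportional to $\exp(-d(b,u)/(200\lambda))$. Put $\gamma(b):=\ln(|B(b,\ell_{k+1})|/|B(b,200\lambda)|)$. In one repetition, $b$ receives an edge longer than $200\lambda t$ with probability at most $e^{1+\gamma(b)-t}$. Integrating over $t$ gives
\[\E W_w\le200q\sum_b\lambda m_b(2+\gamma(b)).\]
Each request $u$ contributes to $m_b$ for at most two leaders $b$, both within $40\lambda$ of $u$. For such $b$ and every $v\in B(u,15\lambda)$,
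\[2+\gamma(b)\le F_k(v):=2+\ln\frac{|B(v,\ell_{k+2})|}{|B(v,\ell_k)|}.\]
The measure $\mu_w$ combines the $\nu_i$ with $i\le w$, and its coefficients sum to at most $2$. Applying Lemma~\ref{lem:localcharge} to each $\nu_i$ yields
\[\E W_w=O(q)\sum_{(u,v)\in M^*}d(u,v)\big(F_k(u)+F_k(v)\big).\]
For every $v$, telescoping gives $\sum_{k=0}^rF_k(v)=O(L)$. Finally, each $k$ equals some $k_w$ with probability at most $1/s$.
\end{proof}

\subsubsection{The value of the networks}

Fix a window $w$, with $k,\lambda,\mu$ as in Section~\ref{sec:window} and with potential $y$. We will route $\zeta_w-\zeta_{w+1}=\partial(M_{w+1}-M_w)$ through its network.

The \emph{excess} of $e=(u,v)\in M_{w+1}$ is $\ex(e):=d_{w+1}(e)-y(u)+y(v)$. It is at least $d_{w+1}(e)-d_w(e)\ge0$. Substituting $\sigma=\partial M_{w+1}+\zeta_{w+1}$ into $K_w=\langle y,\sigma\rangle$ gives
\begin{equation}\label{eq:excess}
K_{w+1}-K_w\ge\ex(M_{w+1})+\tfrac12\lambda_{w+1}|\zeta_{w+1}|.
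\end{equation}

Cut each path of $M_w\mathbin\triangle M_{w+1}$ into \emph{pieces}. A \emph{full} piece ends at the first vertex at $d_w$-distance at least $5\lambda$ from its start; each path has at most one leftover piece. Let $\ex(P)$ be the total excess of the $M_{w+1}$-edges of a piece $P$. Every edge of $P$ has $d_w$-length at most $2\lambda+\ex(P)$. So $P$ stays within $7\lambda+\ex(P)$ of its start.

A full piece is \emph{regular} if $\ex(P)<\lambda/2$. A regular piece stays within $8\lambda$ of its start. Since $y$ falls by at most $2\lambda$ along it, $d_w(P\cap M_{w+1})\le d_w(P\cap M_w)+2\lambda+\ex(P)$. Its total $d_w$-length is at least $5\lambda$, so
\begin{equation}\label{eq:regular}
d_w(P\cap M_w)\ge\lambda.
\end{equation}

The next lemma is the reason for doubling distances in dense balls.

\begin{lemma}\label{lem:alive}
If $u$ lies on a regular piece $P$, then no edge with tail $b=\pi(u)$ is ever deleted.
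\end{lemma}
\begin{proof}
Suppose that one is deleted at stage $j$. Then $m_b<A$. We show that $\ex(P)\ge\lambda/2$.

\emph{The piece lies deep inside a new dense ball.} More than $Q$ centers of $C_j$ lie within $7\ell_{j+1}$ of $b$, and their balls of radius $\ell_{j-2}/2$ are disjoint. So the edges with tail in $B(b,8\ell_{j+1})$ have total length at least $Q\ell_{j-3}$. A leader $b'$ with $m_{b'}\ge1$ accounts for at most $q\rho\lambda$ of this length, and it has $\mu(\pi^{-1}(b'))+\mu(B(b',20\lambda))\ge\lambda/2$. The sets $\pi^{-1}(b')$ are disjoint, and so are the balls $B(b',20\lambda)$. Hence
\[\mu(B(b,\ell_{j+2}))\ge\frac{Q\ell_{j-3}}{4q\rho}\ge\rho^2\ell_{j+2}.\]
Since $j+2\le k_{w+1}$, this ball is $w$-dense. For an edge $e$ of $P$, any path of length at most $2d(e)$ between its ends stays inside the ball. Therefore $d_{w+1}(e)=2d(e)$.

\emph{Old dense balls near the piece are small.} Call a ball \emph{old} if it meets $P$ and is $i$-dense for some $i<w$. Old balls have radius at most $\lambda$, so they lie in $B(u,20\lambda)$. By the scanning order, $\mu(B(u,20\lambda))\le\mu(B(b,20\lambda))\le A\lambda$. On the other hand, $\mu\ge\mu_i/r$, so an old ball of radius $t$ has measure at least $\rho^2t/r$. Select disjoint old balls greedily by decreasing radius. Their radii sum to at most $rA\lambda/\rho^2\le\lambda/24$. Every old ball is contained in the threefold enlargement of a selected one.

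\emph{Much of the piece avoids the old balls.} Let $u_0$ be the start of $P$, and put $\psi:=d_w(u_0,\cdot)-y$. This function is $4$-Lipschitz for $d$. It rises by at least $3\lambda$ from the start of $P$ to its end, and it does not rise along edges of $M_w$. So the intervals that $\psi$ traverses along the $M_{w+1}$-edges of $P$ cover a set of measure at least $3\lambda$. Edges with both ends in a common old ball cover measure at most $24\cdot\lambda/24=\lambda$.

The remaining $M_{w+1}$-edges of $P$ thus have total $d$-length at least $\lambda/2$. Each has $d_w(e)=d(e)$ and $d_{w+1}(e)=2d(e)$, so $\ex(e)\ge d(e)$. This contradicts regularity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:value}]
In each regular piece, choose an $M_w$-edge with probability proportional to its $d_w$-length, independently of the hubs. If $u$ is its positive end, call $\pi(u)$ the \emph{portal} of the piece. For each path, send one unit from its start, through its portals in order, to its end. Between the portals of two adjacent regular pieces, use two network edges to a common hub if possible. Use an express edge for every other hop. Let $g$ be the average of this flow over the choice of portals. Then $z(g)=\zeta_{w+1}$, so its penalty is at most $K_{w+1}\le2\Gamma$.

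\emph{Feasibility.} By Lemma~\ref{lem:alive}, $g$ uses only edges that are live at the last stage. By \eqref{eq:regular}, a leader $b$ is the portal of at most $\mu(\pi^{-1}(b))/\lambda$ pieces in expectation. So its edges carry at most $2\mu(\pi^{-1}(b))/\lambda$. If $b=\pi(u)$ can be a portal, then $\mu(B(b,20\lambda))\ge\mu(B(u,20\lambda))\ge\lambda$, so this load is at most $m_b$. Thus $g$ is feasible, and $\net(g)\le W_w$.

\emph{Missing hubs.} Portals $b,b'$ of adjacent regular pieces are within $104\lambda$ of each other, so they share a level-$(k+1)$ block. If the hub of $b$ beats every other request by a factor $e^2$, it is also the hub of $b'$. Among independent exponentials of rates $\omega_v$, the minimum wins by this factor with probability
\[\sum_v\frac{\omega_v}{\omega_v+e^2\sum_{v'\ne v}\omega_{v'}}\ge e^{-2}.\]
A hub is at distance $\ell_{k+1}$ or more with probability at most $ne^{-\rho/200}\le1/n$. So all $q$ repetitions fail with probability at most $0.9^q\le1/\rho$. There are at most $K_w/\lambda$ regular pieces. These failures therefore contribute $O(\Gamma/\rho)$ to $\E\xp(g)$.

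\emph{Other express hops.} Every other express hop touches an end of its path or passes over a full piece that is not regular. Such a piece has $\ex(P)\ge\lambda/2$, and its ends are within $15\ex(P)$ of each other. There are at most $|\zeta_w|+|\zeta_{w+1}|$ paths. So these hops have total length
\[O\big(\ex(M_{w+1})+\lambda|\zeta_w|+\lambda|\zeta_{w+1}|\big)=O(K_{w+1}-K_{w-1}).\]
Here we used \eqref{eq:excess} for $w$ and $w-1$, and $\lambda_1|\zeta_1|\le K_1$. Since $s\le\rho$, the lemma follows.
\end{proof}

\appendix
\section{Proofs from Section~\ref{sec:background}}\label{app:reduction}

\begin{proof}[Proof of Lemma~\ref{lem:relax}]
\emph{From moves to matches.} Simulate a relaxed algorithm and record its moves as directed edges. Whenever a possibly empty path of unused moves leads from a pending positive request to a pending negative one, match the two and mark the path as used. The connection cost is at most the cost of the moves.

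When no such path exists, let $Y$ be the set of locations reachable by unused moves from pending positive requests. It contains no pending negative request, and no unused move leaves it. So $p(Y)$ is at least the number of pending positive requests, and $-p(X\setminus Y)$ is at least the number of pending negative ones. The delay is therefore at most the relaxed delay. It remains to find a competitive relaxed algorithm.

\emph{A first estimate of $\OPT$.} Let $t_0$ be the first time at which the state is nonzero; if there is none, we pay nothing. Let $\delta$ be the least distance between two points in its support, or $1$ if there is only one. Make no move until $t_1$, the earlier of $t_0+\delta/2$ and the next arrival. This costs $\Lambda_0:=|p(t_0)|(t_1-t_0)>0$.

Discarding opposite requests with the same time and location does not change $\OPT$. After that, each request from time $t_0$ is matched either to a later request or across distance at least $\delta$. Hence $\Lambda_0\le\OPT$.

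\emph{Guessing.} Let $V_t$ be the requests that have arrived by time $t$. Let $o(t)$ be the least $\bar d$-cost of a partial matching of $V_t$ in which an unmatched $u$ pays $t-a_u$. This function is continuous, known online, and at most $\OPT$.

From time $t_1$ on, maintain guesses $N$ and $\Lambda$, starting from a large constant and $\Lambda_0$. Square $N$ and double $\Lambda$ as needed to keep $N\ge2|V_t|$ and $\Lambda>o(t)$. Follow the algorithm for $N$ requests, rescaled to $\OPT\le\Lambda$ and simulated from time zero. When a guess changes, undo the old moves and perform those of the new simulation.

While the guesses are valid, adding co-located partners just after time $t$ would complete $V_t$ to an input with at most $N$ requests and optimum at most $\Lambda$. So each pair of guesses costs at most $2R(N)\Lambda$ in expectation. This quantity grows by a factor of at least $\sqrt2$ at each change, and its last value is $O(R(n))\OPT$.
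\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cascade}]
For a charge $z$, let $z[T]$ be the relaxed input in which $z(u)$ units arrive at $x_u$ at time $a_u+T$. Put $T_0:=0$ and $T_j:=\ell_{j+4}$ for $j\ge1$. By locality, $z_j(u)$ is known at time $a_u+T_j$. The true input is
\[\sigma[0]=\sum_{j<r}\big(z_j[T_j]-z_j[T_{j+1}]\big)+\sum_{j<r}(z_j-z_{j+1})[T_{j+1}],\]
and we serve each term separately.

\emph{The second sum.} A flow attaining $\|z_j-z_{j+1}\|_{j+3}$ splits over level-$(j+4)$ blocks. Its part in a block is known by the first delayed arrival from that block. Treat a unit on $(u,v)$ as two opposite arrivals, and cancel them by one move at the later arrival. This costs $\bar d(u,v)\le d(u,v)$. The expected total is at most the movement.

\emph{The first sum.} Fix $j$ and let $\tau:=T_{j+1}-T_j\le\ell_{j+5}$. Choose $m=O(\log\rho)$ with $\tau_0:=2^{-m}\tau\le\ell_{j-4}$. Take nested time grids of meshes $\tau_i:=2^i\tau_0$ for $0\le i\le m$, with a fresh uniform shift.

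For an interval $I$ of mesh $\tau_i$, consider the arrivals of $z_j[T_j]$ in $I$. Choose a state $p_I$ that minimizes the cost of moving these arrivals to $p_I$, plus $\tau_i|p_I|$. Let $c_I$ be the minimum. With $z_i:=0$ for $i>r$, put
\[G_j:=\sum_{i=j}^{j+8}\|z_i-z_{i+1}\|_{i+3}+\tau|z_{j+9}|.\]
Add up the nine corresponding flows and drop the edges cut by the grid of mesh $\tau_i$. A unit on $(u,v)$ is dropped with probability at most $|a_u-a_v|/\tau_i$, and then adds at most $2\tau_i$ in penalty. So for each mesh, $\E\sum_Ic_I\le2\E G_j$.

When $I$ ends, move from the sum of the states of its two halves, or from its arrivals if $i=0$, to $p_I$. This costs at most $c_I$ plus the values of the two halves. For $i<m$, the state $p_I$ is then held for at most $\tau_i$ time. Repeat every move in reverse $\tau$ time later; this serves $-z_j[T_{j+1}]$. It also cancels each $p_I$ of mesh $\tau$ after exactly $\tau$ time.

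The expected cost is $O(\tau_0\E|z_j|+\log\rho\cdot\E G_j)$. Both $\tau_0\E|z_j|$ and $\tau\E|z_{j+9}|$ are at most the mass divided by $\rho$. Summing over $j<r\le\rho$ proves the claim.
\end{proof}

\section{Doubling metrics}\label{app:doubling}

Suppose that $X$ has doubling dimension at most $\kappa$. We build one network for all scales, in which every edge is covered and live.

\subsection{Algorithm}

Scanning in arrival order, let $N_0$ be the greedy $\ell_0$-net of $V$, and let $N_{l+1}$ be the greedy $\ell_{l+1}$-net of $N_l$. Points of $N_l$ are more than $\ell_l$ apart. Following parents gives each request $u$ an ancestor $\pi_l(u)\in N_l$ that arrives no later than $u$ and has $d(u,\pi_l(u))\le2\ell_l$.

A ball of radius $\ell_{l+4}$ contains $\rho^{O(\kappa)}$ points of $N_l$. Indeed, its time range splits into $\rho^{O(1)}$ intervals of length at most $\ell_l/4$, each inside one level-$l$ block. Points of $N_l$ in the same interval are more than $\ell_l/2$ apart in $d_0$, so the packing bound for $X$ applies.

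Consider the $O(r)$ levels $l\ge0$ with $\ell_l\le n^3$. In this appendix, $M_l$ is a cheapest partial matching for $d$ with penalty $\ell_l$. The measure $\nu_l$ puts $d(e)$ on both ends of each $e\in M_l$, and $\ell_l$ on each unmatched request. It is $(l+1)$-local and has total at most $2\Gamma$. Join distinct $b,b'\in N_l$ with $d(b,b')\le2\ell_{l+1}$ by a \emph{level-$l$ edge} of capacity
\[\big\lfloor2\rho\big(\nu_l(B(b,4\ell_l))+\nu_l(B(b',4\ell_l))\big)/\ell_l\big\rfloor,\]
provided this is positive. By the packing bound, $W\le\rho^{O(\kappa)}\Gamma$.

The charge $\zeta$ is obtained by moving each $\sigma_u$ to $\pi_0(u)$. The stages are $2\le j\le r-1$, with $s:=r$ and $C_j:=N_{j-2}$. All edges are covered and live at all stages. Thus $W'=0$, (N2) is vacuous, and (N1) holds with $Q=\min\{n,\rho^{O(\kappa)}\}$. Choose $A=\Theta(\sqrt{\kappa L})$ large enough that $sWe^{-A^2/(8s)}\le\Gamma$.

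Output $z_0=z_1=\sigma$, $z_j=z(g_j)$ for the stages $j$, and $z_r=0$. Network edges of length at most $2\ell_j$ have level at most $j$, and every $\xi_i(u)$ is known when $u$ arrives. So $g_j$ is $(j+1)$-local, and the output is a cascade.

\subsection{Analysis}

We need a nearly optimal solution that respects the capacities. Let $\widehat M$ be a bipartite perfect matching that minimizes $\sum_e\varphi(d(e))$, where
\[\varphi(t):=\min\{e^2t,\ t^{1-1/L}\}.\]
This function is concave. It equals $t^{1-1/L}$ for $t\ge\ell_0$, and it is at least $e^{-3}t$ for $t\le n^3$. The minimum is at most $e^2\Gamma=O(n^2)$. So all edges of $\widehat M$ are shorter than $n^3$, and $d(\widehat M)\le e^5\Gamma$.

\begin{lemma}\label{lem:ends}
Let $\ell=\ell_l\le n^3$ with $l\ge0$. Every ball $B(b,2\ell)$ contains at most $2\rho\,\nu_l(B(b,4\ell))/\ell$ ends of $\widehat M$-edges of length at least $\ell$.
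\end{lemma}
\begin{proof}
By symmetry it suffices to bound the positive ends by half this quantity. Let $(u,v)\in\widehat M$ have length $t\ge\ell$, with $u$ positive. Walk through positive requests $u_0=u,u_1,\dots$, where $u_{i+1}$ is the $\widehat M$-partner of the $M_l$-partner of $u_i$. Stop once the visited requests have $\nu_l$-measure at least $\ell/\rho$. In particular, the walk stops at any request unmatched in $M_l$.

We claim that the $\widehat M$-edges traversed have total length less than $\ell$. Suppose that their length first reaches some $t'\ge\ell$ on arrival at $u_p$. The $M_l$-edges traversed so far have total length less than $\ell/\rho$.

If $u_p=u$, switching $\widehat M$ along this cycle saves at least $\varphi(\ell)-e^2\ell/\rho>0$. Otherwise, replace $(u,v)$ and the traversed $\widehat M$-edges by $(u_p,v)$ and the traversed $M_l$-edges. By concavity, this saves at least
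\[\varphi(t)+\varphi(t')-\varphi(t+t')-\frac{2e^2\ell}\rho\ \ge\ 2\varphi(\ell)-\varphi(2\ell)-\frac{2e^2\ell}\rho\ \ge\ \frac{\ell}{e^3L}-\frac{2e^2\ell}\rho>0.\]
Both cases contradict the choice of $\widehat M$, which proves the claim.

So a walk never enters the start of any walk, including its own. The walks therefore terminate and are disjoint. Each collects measure at least $\ell/\rho$ within distance $2\ell$ of its start.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
Route each $(u,v)\in\widehat M$ with $\ell_i\le d(u,v)<\ell_{i+1}$ and $i\ge0$ along
\[\pi_0(u),\dots,\pi_i(u),\ \pi_i(v),\dots,\pi_0(v).\]
A nontrivial hop between $\pi_l$ and $\pi_{l+1}$ uses a level-$l$ edge, and the middle hop uses a level-$i$ edge. The route has length $O(d(u,v))$. Every use of a level-$l$ edge $bb'$ comes from a different end of an $\widehat M$-edge of length at least $\ell_l$, and that end lies within $2\ell_l$ of $b$ or $b'$. By Lemma~\ref{lem:ends}, the capacities are respected.

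Route each pair with $d(u,v)<\ell_0$ by an express edge from $\pi_0(u)$ to $\pi_0(v)$. These cost at most $3s\ell_0|V|\le\Gamma$ in total. The whole flow leaves no charge, so $\Phi=O(A\Gamma)$.

By Theorem~\ref{thm:stable}, the mass is $O(A\Gamma)$, and the movement between stages is $O(\beta A\Gamma)$ with $\beta=O(\kappa\log^2\rho)$. The steps into the first stage and out of the last cost $O(\Phi+\Gamma)$, using $g_2$, $g_{r-1}$, the edges $(u,\pi_0(u))$ and $M^*$. Proposition~\ref{prop:cascade} and Lemma~\ref{lem:relax} now give the ratio $O(\beta A\log\rho)=O(\kappa^{3/2}\sqrt L\log^3\rho)$.
\end{proof}

\end{document}
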